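\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pj}{\mathbb P}
\newcommand{\dy}{\dot\Delta}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
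\newcommand{\cX}{\mathcal X}
\newcommand{\sS}{\mathsf S}
\newcommand{\Bo}[1]{\dot B^{#1}_{2,1}}
\newcommand{\Bi}[1]{\dot B^{#1}_{2,\infty}}
\newcommand{\fB}[1]{\mathfrak B^{#1}_{2,\infty}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exact range of the decay characterization for Oldroyd-B]{The exact range of the decay characterization for the Oldroyd-B system with only velocity dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider small critical solutions of the incompressible Oldroyd-B system on $\R^d$, $d\ge2$, without stress relaxation or diffusion. Chen, Fei, Liu and Wu characterized the data for which the active pair $U=(u,\Lambda^{-1}\Pj\diver\tau)$ decays like $t^{-(\sigma-\sigma_1)/2}$ in a hybrid norm $\cH^\sigma$, for $-d/2<\sigma_1<\sigma\le d/2-1$, with the endpoint left open for two-sided bounds. We find the exact range of their theorem. For $\sigma_1<d/2-1$, the upper characterization holds precisely when $-d/2\le\sigma_1<\sigma\le d/2+1$, the two-sided one when also $\sigma_1>-d/2$, and the Wiegner-type property when moreover $\sigma<d/2+1$. The positive results extend to non-algebraic rates, under a smallness condition independent of the indices. At $\sigma_1=-d/2$ the asymptotic profile contains a nonlinear correction. Beyond this index no condition on $U_0$ can characterize the decay: two solutions with the same $U_0$ may decay in $L^2$ like $t^{-d/4}$ and faster than every power, respectively. We also prove that the stress of every small solution converges to a stationary stress, as those authors expected.
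\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model}
The Oldroyd-B model \cite{Oldroyd} couples the motion of a viscous solvent to the elastic stress of the polymers it carries. When the stress neither relaxes nor diffuses, the equations on $[0,\infty)\times\R^d$, $d\ge2$, read
\begin{equation}\label{OB}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\nu_1\diver\tau,\\
\partial_t\tau+u\cdot\nabla\tau+Q(\tau,\nabla u)=\nu_2D(u),\\
\diver u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The stress $\tau$ is symmetric and $\nu,\nu_1,\nu_2>0$. We write $D(u)$ and $W(u)$ for the symmetric and skew parts of $\nabla u=(\partial_ju^i)_{ij}$, and
\[
Q(\tau,\nabla u)=\tau W(u)-W(u)\tau+b\bigl(D(u)\tau+\tau D(u)\bigr),\qquad b\in[-1,1].
\]
With $c=(\nu_1\nu_2/2)^{1/2}$, the substitution $(u,\tau)(t,x)=(c\tilde u,\frac{\nu_2}2\tilde\tau)(c^2t/\nu,cx/\nu)$ reduces the constants to
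\[
\nu=\nu_1=1,\qquad \nu_2=2,
\]
and replaces all norms below by equivalent ones. We use this normalization throughout.

Global small solutions were constructed by Zhu \cite{Zhu} in Sobolev spaces, and by Chen and Hao \cite{CH} and Zhai \cite{Zhai} in critical Besov spaces. Upper decay bounds were proved by Wan \cite{Wan} and Zhai \cite{ZhaiD}.

\subsection{Sharp decay characterization and the question of its range}
For the Navier-Stokes equations, Wiegner's theorem \cite{Wiegner} and its converse by Skal\'ak \cite{Skalak} compare the decay of a solution with that of the heat flow. Brandolese \cite{Brandolese} described the data with a given two-sided rate in Besov terms, and non-algebraic rates are studied in \cite{BPP}. The comparison stops at a limiting rate, where the isotropy criterion of Miyakawa and Schonbek \cite{MS} takes over. Besov characterizations are also known for compressible flows \cite{BSXZ}, for partially dissipative hyperbolic systems \cite{SXZ}, and for the Oldroyd-B model with stress diffusion \cite{CFLW0}.

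For \eqref{OB} the stress need not decay. Let $\Pj$ be the Leray projection and $\Lambda=(-\Delta)^{1/2}$. Each symmetric $K$ in $\cK:=\ker(\Pj\diver)$ gives a steady state $(0,K)$. Chen, Fei, Liu and Wu \cite{CFLW} therefore work with the \emph{active pair} $U$, where
\[
\cT:=\Lambda^{-1}\Pj\diver,\qquad z:=\cT\tau,\qquad U:=(u,z),\qquad \cR z:=-2\Lambda^{-1}D(z).
\]
Since $\cT\cR$ is the identity on divergence-free fields, the \emph{passive stress} $\tau-\cR z$ lies in $\cK$. The active pair solves
\begin{equation}\label{active}
\partial_tU=\cL U+\cN,\qquad
\cL=\begin{pmatrix}-\Lambda^2&\Lambda\\-\Lambda&0\end{pmatrix},\qquad
\cN=-\begin{pmatrix}\Pj(u\cdot\nabla u)\\ \cT(u\cdot\nabla\tau+Q(\tau,\nabla u))\end{pmatrix},
\end{equation}
and we put $U_L(t)=\ee^{t\cL}U_0$.

The main theorem of \cite{CFLW} characterizes the algebraic decay of $U$ up to the critical index $s_c:=d/2-1$. To our knowledge it is the strongest such result for \eqref{OB}. It leaves open the two-sided statement at the index $s_c$ \cite[Remark~5.5]{CFLW} and the convergence of $\tau$ \cite[Remark~1.6(e)]{CFLW}. We settle both questions, and we determine all indices for which each part of that theorem is true.

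\subsection{Main results}
Write $f_j=\dy_jf$ for the homogeneous dyadic blocks, $f^\ell=\sum_{j<0}f_j$ and $f^h=f-f^\ell$.

\begin{definition}
For $\sigma\in\R$ and $U=(u,z)$, set
\[
\norm U_{\cH^\sigma}:=\sum_{j<0}2^{j\sigma}\norm{U_j}_2+\sum_{j\ge0}2^{js_c}\bigl(\norm{u_j}_2+2^j\norm{z_j}_2\bigr).
\]
The class $\fB s$ consists of the $f\in\Bi s$ for which $2^{js}\norm{f_j}_2$ is bounded away from zero along a sequence $j\to-\infty$ with bounded gaps.
\end{definition}

Up to equivalence this is the norm of \cite{CFLW}, now also used for $\sigma>s_c$. We rely on the following existence theorem, which is recalled in this form in \cite[Theorem~1.1]{ZhaiD} and \cite[Theorem~1.1]{CFLW}. Time norms are taken over $(0,\infty)$.

\begin{theorem}[\cite{CH,Zhai}]\label{T0}
There is $\varepsilon_0>0$ such that, if $\diver u_0=0$, $\tau_0$ is symmetric and
\begin{equation}\label{small}
\cX_0:=\norm{u_0}_{\Bo{s_c}}+\norm{\tau_0}_{\Bo{s_c}\cap\Bo{d/2}}\le\varepsilon_0,
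\end{equation}
then \eqref{OB} has a unique global solution with
\[
\cX:=\norm u_{\widetilde L^\infty(\Bo{s_c})\cap L^1(\Bo{d/2+1})}+\norm\tau_{\widetilde L^\infty(\Bo{s_c}\cap\Bo{d/2})}+\norm U_{L^1(\cH^{d/2+1})}<\infty.
\]
It satisfies $\cX\le C\cX_0$.
\end{theorem}

All solutions below are those of Theorem~\ref{T0}, with $\varepsilon_0$ decreased in a way that depends only on $d$ and $b$. For $\sigma>\sigma_1$ put $\alpha=(\sigma-\sigma_1)/2$. The three assertions of \cite[Theorem~1.5]{CFLW} are:
\begin{enumerate}[label=(\Roman*),leftmargin=3em]
\item $U_0^\ell\in\Bi{\sigma_1}$ if and only if $\norm{U(t)}_{\cH^\sigma}\le C(1+t)^{-\alpha}$ for some $C$ and all $t\ge0$;
\item if $U_0^\ell\in\Bi{\sigma_1}$, then $\norm{U(t)-U_L(t)}_{\cH^\sigma}=o(t^{-\alpha})$ as $t\to\infty$;
\item $U_0^\ell\in\fB{\sigma_1}$ if and only if $\norm{U(t)}_{\cH^\sigma}\simeq t^{-\alpha}$ for all large $t$.
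\end{enumerate}
If $\sigma_1\ge s_c$, then \eqref{small} already forces $U_0^\ell\in\Bi{\sigma_1}\setminus\fB{\sigma_1}$, so the conditions on the data say nothing. Our main result covers all other indices.

\begin{theorem}[Exact range]\label{T1}
Let $d\ge2$, $b\in[-1,1]$, $\sigma_1<s_c$ and $\sigma>\sigma_1$. Each of \textup{(I)--(III)} holds for all data satisfying \eqref{small} when $(\sigma_1,\sigma)$ lies in the exact range below. For every other pair it fails, for data with arbitrarily small $\cX_0$.
\begin{center}\upshape\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Assertion&Range in \cite{CFLW}&Exact range\\
\midrule
(I) upper decay&$\sigma_1>-\frac d2,\ \ \sigma\le\frac d2-1$&$\sigma_1\ge-\frac d2,\ \ \sigma\le\frac d2+1$\\
(II) Wiegner-type property&$\sigma_1>-\frac d2,\ \ \sigma<\frac d2-1$&$\sigma_1>-\frac d2,\ \ \sigma<\frac d2+1$\\
(III) two-sided decay&$\sigma_1>-\frac d2,\ \ \sigma<\frac d2-1$&$\sigma_1>-\frac d2,\ \ \sigma\le\frac d2+1$\\
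\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The positive half is a case of a theorem on general rates, which also gives the correct form of (II) and (III) at $\sigma_1=-d/2$. Put
\[
\alpha_*:=\tfrac12\bigl(\sigma+\tfrac d2\bigr),\qquad \sS_j(V):=\sum_{k\le j}2^{k\sigma}\norm{V_k}_2\quad(j<0).
\]

\begin{definition}
A function $\phi:[0,\infty)\to(0,\infty)$ is an \emph{admissible rate} if it is constant on $[0,1]$ and nonincreasing, and $g(t):=t^{\alpha_*}\phi(t)$ is nondecreasing. The rate is \emph{limiting} if $g$ is bounded.
\end{definition}

Fix a real radial Schwartz function $\Gamma$ with $\int\Gamma=1$ and Fourier support in $\{|\xi|\le1/2\}$.

\begin{theorem}[General rates]\label{T2}
Let $-d/2<\sigma\le d/2+1$ and let $\phi$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \textbf{Upper characterization.} One has $\norm{U(t)}_{\cH^\sigma}=O(\phi(t))$ as $t\to\infty$ if and only if
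\begin{equation}\label{data}
\sS_j(U_0)=O(\phi(4^{-j}))\qquad(j\to-\infty).
\end{equation}
The decay bound then holds for all $t\ge0$.
\item \textbf{Asymptotic profile.} Assume \eqref{data}. If $\phi$ is not limiting, set $U_0^\sharp:=U_0$. If it is limiting, set
\begin{equation}\label{sharp}
U_0^\sharp:=\bigl(u_0,\cT(\tau_0-M\Gamma)\bigr),\qquad M:=\int_0^\infty\!\!\int_{\R^d}Q(\tau,\nabla u)\dd x\dd t,
\end{equation}
where the integral converges in the sense of Lemma~\ref{Lend}. If $\sigma<d/2+1$, then $U_L^\sharp(t):=\ee^{t\cL}U_0^\sharp$ satisfies
\begin{equation}\label{wieg}
\norm{U(t)-U_L^\sharp(t)}_{\cH^\sigma}=o(\phi(t))\qquad(t\to\infty).
\end{equation}
\item \textbf{Two-sided characterization.} Assume \eqref{data}. Then $\norm{U(t)}_{\cH^\sigma}\simeq\phi(t)$ for all large $t$ if and only if $\sS_j(U_0^\sharp)\simeq\phi(4^{-j})$ for all sufficiently negative $j$.
\end{enumerate}
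\end{theorem}

For integrable data we obtain an analogue of the Miyakawa-Schonbek criterion. Here $\Sigma^\circ$ is the trace-free part of a matrix $\Sigma$, and $|\cdot|$ is the Frobenius norm.

\begin{corollary}\label{C1}
If also $u_0,\tau_0\in L^1$, and $\Sigma:=\int\tau_0\dd x-M$, then
\[
\lim_{t\to\infty}(4\pi t)^{d/2}\norm{U(t)}_2^2=\frac{|\Sigma^\circ|^2}{d+2}.
\]
\end{corollary}

The negative half of Theorem~\ref{T1} rests on the following examples.

\begin{theorem}[Obstructions]\label{T3}
For all $d\ge2$ and $b\in[-1,1]$, each of the following occurs with arbitrarily small $\cX_0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item Given $\sigma_1<-d/2$, there is a solution with $U_0^\ell\in\fB{\sigma_1}$ such that, for every $\sigma\in\R$, $\liminf_{t\to\infty}t^{\alpha_*}\norm{U(t)}_{\cH^\sigma}>0$.
\item There are two solutions with the same active datum $U_0\in\fB{-d/2}$ whose active pairs $U,U'$ satisfy, for $-d/2<\sigma\le d/2+1$ and $t\to\infty$,
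\[
\norm{U(t)}_{\cH^\sigma}=O(t^{-N})\ \text{ for every }N,\qquad \norm{U'(t)}_{\cH^\sigma}\simeq t^{-\alpha_*},\qquad \norm{U'(t)}_2\simeq t^{-d/4}.
\]
\item Given $-d/2\le\sigma_1<s_c$, there is a solution with $U_0^\ell\in\fB{\sigma_1}$ such that, for every $\sigma\in\R$, neither $\norm{U(t)}_{\cH^\sigma}$ nor $\norm{U(t)-U_L(t)}_{\cH^\sigma}$ is $o(t^{-(d/2+1-\sigma_1)/2})$.
\end{enumerate}
\end{theorem}

These constructions use our last result, which needs nothing beyond \eqref{small}.

\begin{theorem}[Convergence of the stress]\label{T4}
There is $\tau_\infty\in\cK$ such that $\tau(t)\to\tau_\infty$ in $\Bo{s_c}\cap\Bo{d/2}$ as $t\to\infty$. For all $t\ge0$,
\begin{equation}\label{conv}
\norm{\tau(t)-\cR z(t)-\tau_\infty}_{\Bo{s_c}}\le C\cX_0\norm{U(t)}_{\cH^{s_c}}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item The smallness threshold in \cite{CFLW} may depend on $\sigma_1$. Here one threshold serves all indices and all rates. We do not address large data.
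\item Up to equivalence, the admissible rates include $t^{-\alpha}(\log t)^\beta$ with $0<\alpha<\alpha_*$, $\beta\in\R$, and $(\log t)^{-\beta}$ with $\beta>0$.
\item The matrix $M$ depends on the solution and not only on $U_0$. Theorem~\ref{T3}\textup{(b)} shows that this cannot be avoided: no condition on $U_0$ alone is equivalent to two-sided decay at the limiting rate, or to an upper bound with a faster algebraic rate.
\end{enumerate}
\end{remark}

\subsection{Novelty and strategy of the proof}
From \cite{CFLW} we take the active/passive splitting, the frequency-by-frequency commutator analysis of the source, the evaluation of the solution at the times $4^{-j}$, and the splitting of frequencies around $t^{-1/2}$. The further ingredients are these.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em,itemsep=3pt]
\item \textbf{An interaction kernel that dominates its square.} With a frequency envelope in the sense of Tao \cite{Tao}, all interactions are bounded by one matrix $\kappa$ satisfying $\kappa^2\le C\cX_0\kappa$. This inequality acts like the 3G inequality of potential theory \cite{CFZ}. It replaces the discrete Gronwall lemma of \cite{CFLW} and involves no Besov index.
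\item \textbf{The stress created by the flow.} The term $Q$ is not a divergence, and at low frequencies it acts as a point source of strength $M$. This produces the threshold $-d/2$. Rapidly decaying solutions are found by a Lyapunov-Perron type choice of the low frequencies of the data. For related Navier-Stokes constructions see \cite{GW,BO}.
\item \textbf{Waves focusing on a stationary stress.} A long wave deforms the passive stress in proportion to $\nabla u$, and so excites frequencies of order one. Waves that refocus along a sparse sequence of times produce the threshold $d/2+1$.
\item \textbf{Convergence of particle paths.} Theorem~\ref{T0} does not give $u\in L^1(L^\infty)$. However, up to an integrable error, $-u$ is the material derivative of $\Lambda^{-1}z^\ell$, which tends to zero uniformly.
\end{enumerate}

\subsection{Notation and organization}
We merge all high frequencies into the single index $0$. For $V=(v,y)$ put
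\[
e_j[V]:=2^{js_c}\norm{V_j}_2\quad(j<0),\qquad e_0[V]:=\sum_{k\ge0}2^{ks_c}\bigl(\norm{v_k}_2+2^k\norm{y_k}_2\bigr).
\]
With $\theta:=\sigma-s_c$ we have $\norm V_{\cH^\sigma}=\sum_{j\le0}2^{j\theta}e_j[V]$ and $2\alpha_*=\theta+d-1$. For the solution we write
\[
e_j(t):=e_j[U(t)],\quad a_j:=e_j(0),\quad n_j:=4^je_j,\quad \cE:=\sum_{j\le0}e_j,\quad \cD:=\sum_{j\le0}n_j.
\]
Thus $\cE=\norm U_{\cH^{s_c}}$ and $\cD=\norm U_{\cH^{d/2+1}}$. Sums such as $\sum_{4^jt\le L}$ run over $j\le0$. In Sections~\ref{S2}, \ref{S3} and~\ref{S5}, constants depend only on $d$ and $b$. Elsewhere they may also depend on the indices, the rate and the solution, unless we say otherwise.

Section~\ref{S2} treats the linear system. Section~\ref{S3} derives a closed system of inequalities for $(e_j)$. Theorem~\ref{T2} is proved in Section~\ref{S4}, Theorem~\ref{T4} in Section~\ref{S5}, and Theorems~\ref{T3} and~\ref{T1} in Section~\ref{S6}. The appendix contains the paradifferential estimates.

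\section{The linear system and the stationary stresses}\label{S2}

\subsection{Semigroup estimates}
Let $\cL(\xi)$ be the symbol of $\cL$. We use a Lyapunov functional of the type found in \cite{Danchin,CH}.

\begin{lemma}\label{Llin}
There are $\mu,C>0$ such that, for $t\ge0$ and $|\xi|\le2$,
\begin{equation}\label{symbol}
C^{-1}\ee^{-C|\xi|^2t}|V|\le|\ee^{t\cL(\xi)}V|\le C\ee^{-2\mu|\xi|^2t}|V|.
\end{equation}
As $\xi\to0$, $|\ee^{t\cL(\xi)}V|^2=(1+O(|\xi|))\,\ee^{-t|\xi|^2(1+O(|\xi|))}|V|^2$. Moreover,
\begin{equation}\label{lin}
e_j[\ee^{t\cL}V]\le C\ee^{-\mu4^jt}e_j[V]\quad(j\le0),\qquad e_j[V]\le Ce_j[\ee^{t\cL}V]\quad(j<0,\ 4^jt\le1).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|\xi|$, $u'=-r^2u+rz$ and $z'=-ru$. Then $(u-rz)'=rz$, so
\begin{equation}\label{lyap}
H^2:=|u|^2+|u-rz|^2+2|z|^2\quad\text{satisfies}\quad(H^2)'=-2r^2(|u|^2+|z|^2).
\end{equation}
For $r\le2$, the ratio $H^2/(|u|^2+|z|^2)$ lies between two positive constants and equals $2+O(r)$. This gives the pointwise claims. For $r\ge3/4$ we have $H\simeq|u|+r|z|$, hence $H'\le-\mu H$. Plancherel's theorem now gives \eqref{lin}.
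\end{proof}

The fourth moments of the normalized measure on $S^{d-1}$ are $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(d(d+2))$. So for a constant symmetric matrix $\Sigma$, the mean of $|\Pj(\xi)\Sigma\xi|^2$ over $|\xi|=1$ is $|\Sigma^\circ|^2/(d+2)$. By scaling, there is $C_d>0$ with
\begin{equation}\label{point}
\lim_{j\to-\infty}2^{-jd/2}\norm{\dy_j\cT(\Sigma\Gamma)}_2=C_d|\Sigma^\circ|.
\end{equation}

\subsection{A family of stationary stresses}
Let $\mathcal S_*$ denote the real Schwartz functions or fields with Fourier support in $\{1/8\le|\xi|\le1/4\}$. For a scalar $p\in\mathcal S_*$ put
\[
K[p]:=pI-2\nabla^2\Delta^{-1}p\in\cK.
\]
The coefficient $2$ is chosen so that $b$ drops out of the next lemma.

\begin{lemma}\label{LK}
Let $w\in\mathcal S_*$ be divergence-free and let $A$ be a constant symmetric trace-free matrix. Then
\begin{align}
\int Q(K[p],\nabla w)\dd x&=2\int pD(w)\dd x,\label{K1}\\
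\Pj\diver\bigl(Ax\cdot\nabla K[p]+Q(K[p],A)\bigr)&=2\Pj(A\nabla p).\label{K2}
\end{align}
\end{lemma}

\begin{proof}
With $pI$ in place of $K[p]$, both identities hold with $2b$ in place of $2$. It suffices to show that with $Z=\nabla^2\Delta^{-1}p$ they hold with $b-1$ in place of $2$.

Integration by parts gives $\int Z\nabla w=0$ and $\int(\nabla w)Z=\int p\nabla w$. Together with the transposed identities, this yields $\int(ZW-WZ)=-\int pD$ and $\int(DZ+ZD)=\int pD$. This proves \eqref{K1}. For \eqref{K2}, note that
\[
Ax\cdot\nabla Z=\nabla^2(Ax\cdot\nabla\Delta^{-1}p)-(AZ+ZA),\qquad Q(Z,A)=b(AZ+ZA),
\]
that $\Pj\diver$ annihilates Hessians, and that $\Pj\diver(AZ+ZA)=\Pj(A\nabla p)$.
\end{proof}

\section{A closed dyadic system for the active pair}\label{S3}

\subsection{The interaction kernel}
For $j,k\in\mathbb Z$ define
\[
\gamma_k:=2^{ks_c}\sup_{t\ge0}\bigl(\norm{u_k}_2+(1+2^k)\norm{\tau_k}_2\bigr),\qquad
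c_j:=2^{-|j|}\cX_0+\sum_{k\in\mathbb Z}2^{-|j-k|}\gamma_k.
\]
Then $c_j\le2^{|j-k|}c_k$ and $c_0\ge\cX_0$. Theorem~\ref{T0} gives $\sum_k\gamma_k\lesssim\cX_0$ and $\delta:=\sum_{j\le0}c_j\lesssim\cX_0$. For $j,k\le0$ set
\[
\kappa_{jk}:=\min\bigl\{c_j,\ 2^{(j-k)(d-1)}c_k\bigr\},\qquad(\kappa x)_j:=\sum_{k\le0}\kappa_{jk}x_k.
\]
Since $d\ge2$, the minimum is the first entry when $k\le j$ and the second when $k\ge j$.

\begin{lemma}\label{L3G}
For all $j,k\le0$, $\ \sum_{m\le0}\kappa_{jm}\kappa_{mk}\le\delta\kappa_{jk}$.
\end{lemma}

\begin{proof}
The product $\kappa_{jm}\kappa_{mk}$ is at most $c_jc_m$, and also at most $2^{(j-k)(d-1)}c_kc_m$. Sum over $m$.
\end{proof}

\subsection{Low-frequency estimates}
The next proposition refines the computation in \cite[Lemma~5.2]{CFLW} by isolating the resonant part of $Q$,
\[
\rho:=\sum_{|k-l|\le4}Q(\tau_l,\nabla u_k).
\]

\begin{proposition}\label{Plow}
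For $j<0$ and almost every $t$,
\begin{align}
2^{js_c}\norm{\dy_j\cN}_2&\lesssim(\kappa n)_j,\label{N1}\\
2^{js_c}\norm{\dy_j(\cN+(0,\cT\rho))}_2&\lesssim\sum_{k\le0}\min\{1,2^{j-k}\}\kappa_{jk}n_k,\label{N2}\\
\norm\rho_{L^1}&\lesssim\sum_{k\le0}2^{-k(d-1)}c_kn_k.\label{N3}
\end{align}
\end{proposition}

\begin{proof}
Put $\tilde n_k=2^{k(d/2+1)}\norm{U_k}_2$. Then $\tilde n_k=n_k$ for $k<0$, and $\tilde n_0+\tilde n_1\lesssim n_0$. Bernstein's inequality gives $\norm{\nabla u_k}_\infty\lesssim\tilde n_k$ and $\norm{(u_l,\tau_l)}_\infty\lesssim2^l\gamma_l$. Expand
\[
-\cN=\sum_{k,l\in\mathbb Z}\Bigl(\Pj(u_l\cdot\nabla u_k),\ \cT(u_k\cdot\nabla\tau_l)+\cT Q(\tau_l,\nabla u_k)\Bigr).
\]
The series converges in $L^d$ for almost every $t$. Let $I_{kl}$ be $2^{js_c}$ times the $L^2$ norm of the $j$-th block of the $(k,l)$ term.

\emph{Step 1: separated frequencies.} If $k\le l-5$, only $|j-l|\le2$ contributes. Write
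\[
\dy_j\cT(u_k\cdot\nabla\tau_l)=[\dy_j\cT,u_k\cdot\nabla]\tau_l+u_k\cdot\nabla\dy_jz_l.
\]
By \eqref{moment} and H\"older's inequality, the commutator and the two terms containing $\nabla u_k$ are $O(\norm{\nabla u_k}_\infty\norm{(u_l,\tau_l)}_2)$ in $L^2$. In the remaining term we put $u_k$ in $L^\infty$. Hence
\[
I_{kl}\lesssim\gamma_l\tilde n_k+2^{k-l}\gamma_k\tilde n_l.
\]
If $l\le k-5$, only $|j-k|\le2$ contributes. Putting the factor of index $l$ in $L^\infty$ gives $I_{kl}\lesssim2^{l-k}\gamma_l\tilde n_k$. All these terms add up to at most $Cc_j\sum_{k\le j+2}\tilde n_k$. This is bounded by the right side of \eqref{N2}, because $\kappa_{jk}\simeq c_j$ for $k\le j+5$.

\emph{Step 2: comparable frequencies.} If $|k-l|\le4$, only $k\ge j-5$ contributes. Set
\[
\pi_k:=\norm{u_k}_2\sum_{|l-k|\le4}\bigl(2^k\norm{\tau_l}_2+\min\{1,2^k\}\norm{u_l}_2\bigr).
\]
Then $\pi_k\lesssim2^{-k(d-1)}c_kn_k$ for $k<0$. Since $s_c\ge0$, also $\sum_{k\ge0}\pi_k\lesssim\cX_0e_0\le c_0n_0$. As $\norm\rho_{L^1}\lesssim\sum_k\pi_k$, we get \eqref{N3}.

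The operators $\dy_j\cT$ and $\dy_j\Pj$ map $L^1$ to $L^2$ with norm $O(2^{jd/2})$. So the $Q$ terms, which make up $\rho$, contribute at most $C2^{j(d-1)}\sum_{k\ge j-5}\pi_k\lesssim(\kappa n)_j$. The two transport terms are divergences of products, and therefore contribute at most
\[
C2^{j(d-1)}\sum_{k\ge j-5}2^{j-\min\{k,0\}}\pi_k.
\]
This is bounded by the right side of \eqref{N2}. Both \eqref{N1} and \eqref{N2} follow.
\end{proof}

\subsection{High-frequency estimates and the dyadic system}
Put
\[
\cD_h:=\sum_{j\ge0}2^{js_c}\bigl(4^j\norm{u_j}_2+2^j\norm{z_j}_2\bigr)\ge e_0,\qquad D_t:=\partial_t+u\cdot\nabla.
\]
Note that $\norm u_{\Bo{d/2+1}}\le\cD+\cD_h$.

\begin{proposition}\label{Psys}
After decreasing $\mu$, for all $j\le0$ and $0\le s\le t$,
\begin{equation}\label{sys}
e_j(t)\lesssim\ee^{-\mu4^j(t-s)}e_j(s)+\int_s^t\ee^{-\mu4^j(t-r)}(\kappa n)_j(r)\dd r.
\end{equation}
Moreover $\cE(t)\to0$ as $t\to\infty$, and
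\begin{gather}
\sup_{t\ge s}\cE(t)+\int_s^\infty(\cD+\cD_h)\dd t\lesssim\cE(s),\label{energy}\\
n_j(t)\lesssim\ee^{-\mu4^jt/2}n_j(t/2)+c_j\sup_{[t/2,t]}\cD.\label{half}
\end{gather}
\end{proposition}

\begin{proof}
For $j<0$, \eqref{sys} follows from Duhamel's formula, \eqref{lin} and \eqref{N1}. For $j\ge0$ and $q=\Lambda z$ we have
\begin{align*}
D_tu_j+\Lambda^2u_j-q_j&=-[\dy_j\Pj,u\cdot\nabla]u,\\
D_tz_j+\Lambda u_j&=-[\dy_j\cT,u\cdot\nabla]\tau-\dy_j\cT Q,\\
D_tq_j+\Lambda^2u_j&=-[\dy_j\Lambda\cT,u\cdot\nabla]\tau-\dy_j\Lambda\cT Q.
\end{align*}
Let $R_j$ be the sum of the $L^2$ norms of the right sides. Lemma~\ref{LA}, with $s=s_c$ and $s=d/2$, gives $\sum_{j\ge0}2^{js_c}R_j\lesssim\cX_0(\cD+\cD_h)$.

Let $H_j^2=\norm{u_j}_2^2+\norm{u_j-q_j}_2^2+2\norm{z_j}_2^2$, so that $H_j\simeq\norm{u_j}_2+2^j\norm{z_j}_2$. Since $\diver u=0$, transport does not contribute to the derivative of these squared norms. The computation \eqref{lyap} and the first equation give
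\[
H_j'+cH_j\le CR_j,\qquad \norm{u_j}_2'+c4^j\norm{u_j}_2\le CH_j+R_j.
\]
For a small constant $\eta>0$, the quantity $h=\sum_{j\ge0}2^{js_c}(H_j+\eta\norm{u_j}_2)\simeq e_0$ thus satisfies $h'+c\cD_h\le C\cX_0(\cD+\cD_h)$. For small $\varepsilon_0$ we conclude that
\begin{equation}\label{high}
h'+\tfrac c2\cD_h\le C\cX_0\cD\le C(\kappa n)_0.
\end{equation}
This proves \eqref{sys} for $j=0$.

Since $(\kappa n)_j\le c_j\cD$, \eqref{sys} with $s=t/2$ gives \eqref{half}. It also gives
\[
\sup_{t\ge s}\cE+\int_s^\infty\cD\lesssim\cE(s)+\delta\int_s^\infty\cD.
\]
The last term is finite and can be absorbed. Integrating \eqref{high} then yields \eqref{energy}. Finally, each $e_j(t)$ tends to zero by \eqref{sys}, because $\cD\in L^1$. As $e_j\lesssim c_j$, also $\cE(t)\to0$.
\end{proof}

\subsection{Direct and inverse bounds for the source}
For $T\ge1$ and $j\le0$ set
\[
Y_j(T):=\int_0^T(\kappa n)_j\dd t,\qquad\omega_j:=\min\{1,4^jT\}.
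\]
Let $\tilde a_j:=e_j(\min\{T,4^{-j}\})$ for $j<0$, and $\tilde a_0:=a_0$. From \eqref{sys}, and from Duhamel's formula with \eqref{lin} and \eqref{N1},
\begin{gather}
\sup_{t\le T}e_j(t)+\omega_j^{-1}\int_0^Tn_j\dd t\lesssim a_j+Y_j(T),\label{fw}\\
\sup_{t\le T}e_j[U-U_L]\lesssim Y_j(T)\quad(j<0),\qquad a_j\lesssim\tilde a_j+Y_j(T)\quad(j\le0).\label{bw}
\end{gather}
The source can be bounded either by the data or by later values of the solution.

\begin{proposition}\label{PY}
For all $T\ge1$ and $j\le0$, both $Y_j(T)\lesssim(\kappa(\omega a))_j$ and $Y_j(T)\lesssim(\kappa(\omega\tilde a))_j$.
\end{proposition}

\begin{proof}
Let $N_k=\int_0^Tn_k\dd t$. Then $Y=\kappa N$ is finite, and $\kappa Y\le\delta Y$ by Lemma~\ref{L3G}. For $x=a$ or $x=\tilde a$, \eqref{fw} and \eqref{bw} give $N\le C(\omega x+Y)$. Applying $\kappa$ gives $Y\le C\kappa(\omega x)+C\delta Y$. Choose $\varepsilon_0$ so that $C\delta\le1/2$.
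\end{proof}

\section{Proof of the nonlinear decay characterization}\label{S4}
In this section $-d/2<\sigma\le d/2+1$, so $\alpha_*>0$ and $\theta\le2$. The rate $\phi$ is admissible. We often use that $\lambda^{-\alpha_*}\phi(t)\le\phi(\lambda t)\le\phi(t)$ for $\lambda\ge1$.

\subsection{Necessary and sufficient condition for upper decay}
Define
\[
\eta(T):=\sum_{k\le0}c_k\min\{1,g(4^{-k})/g(T)\}\le\delta.
\]
If $\phi$ is not limiting, then $\eta(T)\to0$ as $T\to\infty$, by dominated convergence.

\begin{lemma}\label{Lzone}
Let $T,L\ge1$, and let $x_k\ge0$ satisfy
\[
\sum_{4^kT\le1}2^{k\theta}x_k\le B\phi(T),\qquad 2^{k\theta}x_k\le B\phi(4^{-k})\quad\text{if }4^kT>1.
\]
Then $\sum_{4^jT\le L}2^{j\theta}(\kappa(\omega x))_j\le CB\eta(T)\phi(T)$, with $C=C(d,\sigma,L)$.
\end{lemma}

\begin{proof}
Let $4^kT\le1$. For $j>k$ we have $2^{(j-k)\theta}\omega_k\le4^jT$, because $\theta\le2$. Hence
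\[
\sum_{4^jT\le L}2^{(j-k)\theta}\kappa_{jk}\omega_k\le\sum_{j\le k}4^{(j-k)\alpha_*}c_k+L\sum_{4^jT\le L}c_j\le C\sum_{4^jT\le1}c_j\le C\eta(T),
\]
where we used $c_{j+1}\le2c_j$. Multiply by $2^{k\theta}x_k$ and sum over these $k$. If $4^kT>1$, then
\[
\sum_{4^jT\le L}2^{j\theta}\kappa_{jk}x_k\le Bc_k\phi(4^{-k})\sum_{4^jT\le L}4^{(j-k)\alpha_*}\le CB\phi(T)\,c_k\frac{g(4^{-k})}{g(T)}.
\]
Summing over these $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(i)}]
\emph{Step 1: necessity.} Suppose $\norm{U(t)}_{\cH^\sigma}\le B\phi(t)$ for $t\ge t_0>1$, and take $T=4^{-J}\ge t_0$. Enlarge $B$, independently of $T$, to cover the finitely many $k\le0$ with $4^{-k}<t_0$. Then $x=\tilde a$ satisfies the hypotheses of Lemma~\ref{Lzone}. By \eqref{bw} and Proposition~\ref{PY},
\[
\sS_J(U_0)\lesssim\sum_{j\le J}2^{j\theta}\bigl(\tilde a_j+(\kappa(\omega\tilde a))_j\bigr)\lesssim\phi(4^{-J}).
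\]

\emph{Step 2: sufficiency below the parabolic scale.} Assume \eqref{data}. Then $x=a$ satisfies the hypotheses of Lemma~\ref{Lzone} for all $T\ge1$, with a single $B$. Thus, for $t\ge1$ and fixed $L\ge1$,
\begin{equation}\label{Ysmall}
\sum_{4^jt\le L}2^{j\theta}Y_j(t)\le C_L\eta(t)\phi(t).
\end{equation}
By \eqref{fw} and \eqref{data} it follows that
\[
\ell_L(t):=\sum_{4^jt\le L}2^{j\theta}e_j(t)\le C_L\phi(t).
\]
The same argument with $T=L=1$ bounds $\norm{U(t)}_{\cH^\sigma}$ on $[0,1]$.

\emph{Step 3: sufficiency above the parabolic scale.} Put
\[
\psi(t):=t^{\theta/2-1}\phi(t)=t^{-(d+1)/2}g(t),\qquad F:=\cD/\psi\quad\text{on }[1/2,\infty).
\]
The function $F$ is locally bounded, and $\psi\le2^{(d+1)/2}\psi(t)$ on $[t/2,t]$. Use $n_j\le(L/t)^{1-\theta/2}2^{j\theta}e_j$ when $4^jt\le L$, and \eqref{half} otherwise. For $t\ge1$ this gives
\[
F(t)\le L^{1-\theta/2}\frac{\ell_L(t)}{\phi(t)}+C_1\bigl(\ee^{-\mu L/2}+\delta\bigr)\sup_{[t/2,t]}F,
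\]
where $C_1$ depends only on $d$ and $b$. Choose $L=L_0$ and $\varepsilon_0$, depending only on $d$ and $b$, so that
\begin{equation}\label{F}
F(t)\le C\frac{\ell_{L_0}(t)}{\phi(t)}+\frac12\sup_{[t/2,t]}F.
\end{equation}
Taking suprema over bounded intervals and using Step 2, we see that $F$ is bounded. Finally, for every $L\ge1$,
\begin{equation}\label{upperzone}
\sum_{4^jt>L}2^{j\theta}e_j(t)\le(L/t)^{\theta/2-1}\cD(t)=L^{\theta/2-1}F(t)\phi(t).
\end{equation}
Together with Step 2, this proves the decay bound.
\end{proof}

\subsection{The nonlinear correction at the limiting rate}

\begin{lemma}\label{Lend}
Let $U_0^\ell\in\Bi{-d/2}$, so that $a_j\le B2^{j(d-1)}$ for some $B$ and all $j\le0$. With constants depending only on $d$ and $b$,
\begin{equation}\label{endb}
Y_j(\infty)\lesssim\delta B2^{j(d-1)},\qquad\sup_te_j+\int_0^\infty n_j\dd t\lesssim B2^{j(d-1)},\qquad\norm\rho_{L^1(L^1)}\lesssim\delta B.
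\end{equation}
Define the symmetric matrix
\[
M:=\sum_{k,l}\int_0^\infty\!\!\int Q(\tau_l,\nabla u_k)\dd x\dd t=\int_0^\infty\!\!\int\rho\dd x\dd t,
\]
and define $U_0^\sharp$ by \eqref{sharp}. Then
\begin{equation}\label{endlim}
2^{-jd/2}\norm{\dy_j(U-U_L^\sharp)(t)}_2\longrightarrow0\qquad\text{as }\min\{-j,t\}\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The second entry in the definition of $\kappa$ gives $(\kappa a)_j\le\delta B2^{j(d-1)}$. So \eqref{endb} follows from Proposition~\ref{PY}, \eqref{fw} and \eqref{N3}. The terms of $M$ with $|k-l|\ge2$ vanish by Plancherel's theorem, and the others are absolutely summable by the proof of \eqref{N3}.

Let $m(s)=\int\rho(s)\dd x$ and $G(s)=(0,\cT(m(s)\Gamma))$. By \eqref{N2} and \eqref{endb},
\[
2^{-jd/2}\norm{\dy_j(\cN+G)}_{L^1(L^2)}\lesssim B\sum_{k\le0}\min\{1,2^{j-k}\}c_k+\int_0^\infty\sup_{|\xi|\le2^{j+2}}\bigl|\hat\rho(s,\xi)-m(s)\hat\Gamma(\xi)\bigr|\dd s.
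\]
Both terms tend to zero as $j\to-\infty$, by dominated convergence and the continuity of $\hat\rho(s,\cdot)$. Next, Duhamel's formula gives
\[
(U-U_L^\sharp)(t)=\int_0^t\ee^{(t-s)\cL}(\cN+G)\dd s+\int_0^t\bigl(\ee^{t\cL}-\ee^{(t-s)\cL}\bigr)G\dd s+\int_t^\infty\ee^{t\cL}G\dd s.
\]
The first integral has just been controlled. Since $|\cL(\xi)|\lesssim|\xi|$ for $|\xi|\le2$, the other two contribute to \eqref{endlim} at most
\[
C\int_0^\infty\min\{1,2^js\}|m(s)|\dd s+C\int_t^\infty|m(s)|\dd s.
\]
This tends to zero because $m\in L^1(0,\infty)$.
\end{proof}

\subsection{The Wiegner-type property and two-sided decay}
Assume \eqref{data}. For each fixed $L\ge1$,
\begin{equation}\label{W}
\sum_{4^jt\le L}2^{j\theta}e_j[(U-U_L^\sharp)(t)]=o(\phi(t)).
\end{equation}
If $\phi$ is not limiting, this follows from \eqref{bw} and \eqref{Ysmall}. If $\phi$ is limiting, then $\phi\simeq t^{-\alpha_*}$ on $[1,\infty)$ and \eqref{data} means $U_0^\ell\in\Bi{-d/2}$. In that case \eqref{endlim} bounds the sum by $o(1)\sum_{4^jt\le L}4^{j\alpha_*}$.

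In both cases $U_0^\sharp$ also satisfies \eqref{data}. So by \eqref{lin}, uniformly in $L$,
\begin{equation}\label{linzone}
\sum_{4^jt>L}2^{j\theta}e_j[U_L^\sharp(t)]\lesssim\phi(t)\sum_{4^jt>L}(4^jt)^{\alpha_*}\ee^{-\mu4^jt}\lesssim L^{-1}\phi(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(ii)} and \textup{(iii)}]
By \eqref{W}, \eqref{upperzone} and \eqref{linzone},
\[
\limsup_{t\to\infty}\phi(t)^{-1}\norm{U(t)-U_L^\sharp(t)}_{\cH^\sigma}\lesssim L^{\theta/2-1}+L^{-1}.
\]
If $\theta<2$, letting $L\to\infty$ proves (ii).

For (iii) we allow $\theta=2$. Only the lower bounds need proof. Suppose $\sS_j(U_0^\sharp)\gtrsim\phi(4^{-j})$, and let $J$ be the largest integer with $4^Jt\le1$. For large $t$, \eqref{lin} and \eqref{W} give
\[
\norm{U(t)}_{\cH^\sigma}\ge\ell_1(t)\ge c\,\sS_J(U_0^\sharp)-o(\phi(t))\gtrsim\phi(t).
\]

Conversely, suppose $\norm{U(t)}_{\cH^\sigma}\ge\underline c\,\phi(t)$ for large $t$. Iterate \eqref{F} $N$ times and use \eqref{upperzone}. For $t\ge2^N$ we obtain
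\[
\frac{\norm{U(t)}_{\cH^\sigma}}{\phi(t)}\le C\sup_{[2^{-N}t,t]}\frac{\ell_{L_0}}{\phi}+2^{-N}\sup F.
\]
Fix $N$ so that the last term is below $\underline c/2$. For $j$ sufficiently negative, take $t=2^NL_04^{-j}$. There is then $s\in[L_04^{-j},t]$ with $\ell_{L_0}(s)\gtrsim\phi(s)$. Only indices $k\le j$ occur in $\ell_{L_0}(s)$, so \eqref{W} and \eqref{lin} give
\[
\ell_{L_0}(s)\le C\sS_j(U_0^\sharp)+o(\phi(s)).
\]
Hence $\sS_j(U_0^\sharp)\gtrsim\phi(s)\gtrsim\phi(4^{-j})$.
\end{proof}

At the top index, \eqref{wieg} can fail only through a fixed frequency.

\begin{lemma}\label{Ltop}
Let $\sigma=d/2+1$ and assume \eqref{data}. If $e_j(t)=o(\phi(t))$ for each fixed $j\le0$, then \eqref{wieg} holds.
\end{lemma}

\begin{proof}
Here $\cD\lesssim\phi$. Fix $J<0$. Use \eqref{half} for $j<J$ and the hypothesis for $j\ge J$ to get
\[
\limsup_{t\to\infty}\phi(t)^{-1}\sum_{4^jt>L}n_j(t)\lesssim\ee^{-\mu L/2}+\sum_{j<J}c_j.
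\]
Combine this with \eqref{W} and \eqref{linzone}, and let $J\to-\infty$ and $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Since $\hat U_0$ is bounded, Theorem~\ref{T2}(ii) applies with $\sigma=0$ and $\phi=\min\{1,t^{-d/4}\}$. Thus $\norm{U-U_L^\sharp}_2=o(t^{-d/4})$. An integrable divergence-free field has mean zero, so
\[
\widehat{U_0^\sharp}(\xi)=\bigl(0,\mathrm i\,\Pj(\xi)\Sigma\xi/|\xi|\bigr)+o(1)\qquad(\xi\to0).
\]
Rescale $\xi$ by $t^{-1/2}$ in Plancherel's formula. Lemma~\ref{Llin}, dominated convergence and the spherical mean computed before \eqref{point} give
\[
t^{d/2}\norm{U_L^\sharp(t)}_2^2\longrightarrow(2\pi)^{-d}\,\frac{|\Sigma^\circ|^2}{d+2}\int\ee^{-|\xi|^2}\dd\xi=(4\pi)^{-d/2}\frac{|\Sigma^\circ|^2}{d+2}.\qedhere
\]
\end{proof}

\section{Convergence of the stress}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T4}]
Fix $0\le s\le t$ and let $X$ be the flow map of $u$ from time $s$ to time $t$. It preserves Lebesgue measure. Since $\norm{\nabla u}_{L^1(L^\infty)}\lesssim\cX_0$, we may assume $\norm{\nabla X-I}_\infty\le1/2$.

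\emph{Step 1: the displacement.} Let $w=\Lambda^{-1}z^\ell$, and let $\cN_2$ be the second component of $\cN$. By \eqref{active},
\[
u+D_tw=u^h+\Lambda^{-1}\cN_2^\ell+u\cdot\nabla w.
\]
Bernstein's inequality and \eqref{N1} give $\norm w_\infty\lesssim\cE$, $\norm{u^h}_\infty\lesssim\cD_h$ and $\norm{\Lambda^{-1}\cN_2^\ell}_\infty\lesssim\delta\cD$. Also
\[
\norm{u^\ell}_\infty+\norm{\nabla w}_\infty\lesssim\sum_{j<0}2^je_j\le(\cE\cD)^{1/2}\le\cE.
\]
Hence $\norm{u+D_tw}_\infty\lesssim\cD+\cD_h$. Integrating along particle paths and using \eqref{energy}, we get
\[
\norm{X-\mathrm{id}}_\infty\lesssim\cE(s).
\]
For $0\le\lambda\le1$ the map $\mathrm{id}+\lambda(X-\mathrm{id})$ is bi-Lipschitz, with Jacobian at least $2^{-d}$. Integrating $\nabla f$ along these maps yields
\begin{equation}\label{comp}
\norm{f\circ X-f}_2\lesssim\cE(s)\norm{\nabla f}_2.
\end{equation}

\emph{Step 2: the passive stress.} Let $\Pi=\mathrm{Id}-\cR\cT$ and $K=\Pi\tau$. Since $2D(u)=-\cR\Lambda u$, we have $\Pi D(u)=0$. Therefore
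\[
D_tK_j=-[\dy_j\Pi,u\cdot\nabla]\tau-\dy_j\Pi Q(\tau,\nabla u).
\]
Integrate along particle paths, and apply Lemma~\ref{LA} and \eqref{energy}:
\[
\sum_j2^{js_c}\norm{K_j(t)\circ X-K_j(s)}_2\lesssim\cX_0\int_s^t(\cD+\cD_h)\lesssim\cX_0\cE(s).
\]
By \eqref{comp} and $\norm{K(t)}_{\Bo{d/2}}\lesssim\cX_0$, we conclude that
\begin{equation}\label{Kdiff}
\norm{K(t)-K(s)}_{\Bo{s_c}}\lesssim\cX_0\cE(s).
\end{equation}
As $\cE(s)\to0$, $K(t)$ converges in $\Bo{s_c}$ to some $\tau_\infty\in\cK$, and \eqref{conv} holds. Then $\tau=K+\cR z$ has the same limit. The bound $2^{jd/2}\norm{\tau_j(t)}_2\le\gamma_j$ and dominated convergence give convergence in $\Bo{d/2}$ as well.
\end{proof}

\section{Optimality of the range}\label{S6}
In this section $\varepsilon>0$ is a small parameter. Constants in bounds that display powers of $\varepsilon$ are independent of $\varepsilon$, and of the parameters $V,\lambda$ in \eqref{family}.

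\subsection{Solutions that create an anisotropic stress}
Fix a nonzero divergence-free field $\zeta\in\mathcal S_*$, and let $p$ be a nonzero entry of the matrix $D(\Lambda^{-1}\zeta)$. Then
\[
M_1:=2\int pD(\Lambda^{-1}\zeta)\dd x
\]
is trace-free and nonzero. Let $\cV$ be the set of pairs $V$ of real divergence-free $L^2$ fields with Fourier support in $\{|\xi|\le1/16\}$ and $\norm V_{\Bi{-d/2}}\le1$. For $V\in\cV$ and $\lambda\in\{0,1\}$ consider the data
\begin{equation}\label{family}
(u_0,z_0)=\varepsilon(0,\zeta)+\varepsilon^{3/2}V,\qquad\tau_0=\cR z_0+\varepsilon\lambda K[p].
\end{equation}
They satisfy $\cX_0\lesssim\varepsilon$ and $a_0=0$, and Lemma~\ref{Lend} applies with $B\lesssim\varepsilon$.

\begin{lemma}\label{LM}
There is a matrix $M_0$, independent of $\varepsilon,V,\lambda$, such that
\[
M=\varepsilon^2(M_0+\lambda M_1)+O(\varepsilon^{5/2}).
\]
\end{lemma}

\begin{proof}
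Let $(\bar u,\bar z)=\ee^{t\cL}(0,\zeta)$ and $Z=U-\varepsilon(\bar u,\bar z)$. Use Duhamel's formula for $j<0$, \eqref{sys} for $j=0$, and \eqref{endb}. This gives
\[
\sup_te_j[Z]+\int_0^\infty4^je_j[Z]\dd t\lesssim\varepsilon^{3/2}2^{j(d-1)}+Y_j(\infty)\lesssim\varepsilon^{3/2}2^{j(d-1)}.
\]
The proof of \eqref{N3} applies with $u-\varepsilon\bar u$ in place of $u$ and $4^ke_k[Z]$ in place of $n_k$. So replacing $u$ by $\varepsilon\bar u$ changes $M$ by $O(\varepsilon^{5/2})$.

By \eqref{Kdiff} and the bound on $Z$, $\tau=\varepsilon(\cR\bar z+\lambda K[p])+O(\varepsilon^{3/2})$ in $L^\infty(\Bo{s_c})$. The field $\bar u$ has finitely many blocks and decays exponentially. Hence
\[
M=\varepsilon^2\int_0^\infty\!\!\int Q(\cR\bar z+\lambda K[p],\nabla\bar u)\dd x\dd t+O(\varepsilon^{5/2}).
\]
From $\partial_t\bar z=-\Lambda\bar u$ we get $\int_0^\infty\bar u\dd t=\Lambda^{-1}\zeta$. By \eqref{K1}, the coefficient of $\varepsilon^2\lambda$ is $M_1$.
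\end{proof}

Fix $\lambda_*\in\{0,1\}$ with $M_0^\circ+\lambda_*M_1\ne0$. For $\lambda=\lambda_*$ and small $\varepsilon$, we then have $M^\circ\ne0$ for all $V\in\cV$.

\begin{proof}[Proof of Theorem~\ref{T3}\textup{(a)}]
Take $\lambda=\lambda_*$ and any $V\in\cV\cap\fB{\sigma_1}$. Since $\sigma_1<-d/2$, \eqref{point} shows that $2^{-jd/2}\norm{\dy_jU_0^\sharp}_2\to C_d|M^\circ|>0$. Let $J$ be the largest integer with $4^Jt\le1$. By \eqref{lin} and \eqref{endlim},
\begin{equation}\label{block}
\norm{U_J(t)}_2\gtrsim2^{Jd/2}\qquad\text{for large }t.
\end{equation}
This block alone gives $\norm{U(t)}_{\cH^\sigma}\gtrsim t^{-\alpha_*}$ for every $\sigma$.
\end{proof}

\subsection{Solutions that decay faster than every power}

\begin{proof}[Proof of Theorem~\ref{T3}\textup{(b)}]
\emph{Step 1: a fixed point.} For $V\in\cV$, let $\cN$ be the source of the solution with data \eqref{family} and $\lambda=\lambda_*$. Define $\Psi(V)$ by
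\[
\widehat{\Psi(V)}(\xi):=-\varepsilon^{-3/2}\mathbf 1_{\{|\xi|\le1/16\}}\int_0^{|\xi|^{-2}}\ee^{-s\cL(\xi)}\hat\cN(s,\xi)\dd s.
\]
By \eqref{symbol}, the matrix in the integral is uniformly bounded. So \eqref{N1} and \eqref{endb} give $\norm{\Psi(V)}_{\Bi{-d/2}}\lesssim\varepsilon^{1/2}$. The pair $\Psi(V)$ is real and divergence-free, so $\Psi(\cV)\subset\cV$ for small $\varepsilon$. The set $\cV$ is convex, and it is compact and metrizable in the weak topology of $L^2$. By the Schauder-Tychonoff theorem, $\Psi$ has a fixed point provided it is weakly sequentially continuous.

Let $V^{(i)}\rightharpoonup V$ and fix $T<\infty$. By Theorem~\ref{T0}, interpolation, and the embeddings $\Bo{s_c}\subset L^d$ and $\Bo{d/2}\subset L^\infty$, the corresponding solutions $(u^{(i)},\tau^{(i)})$ are bounded in $L^2(0,T;\Bo{d/2})$. Likewise their products $u\otimes u$, $u\otimes\tau$ and $Q(\tau,\nabla u)$ are bounded in $L^2(0,T;L^d)$. By the equations and Bernstein's inequality, each dyadic block of the solutions is bounded and equicontinuous in $(t,x)$. Along a subsequence, all blocks therefore converge locally uniformly. The blocks $j<-N$ sum to $O(2^{-N})$ in $L^\infty$, and the blocks $j>N$ sum to $O(2^{-N})$ in $L^2(0,T;L^2)$. So the solutions converge strongly in $L^2_{\rm loc}$, and $\nabla u^{(i)}$ converges weakly there.

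The limit solves \eqref{OB} with the data given by $V$, and it has $\cX<\infty$ by Fatou's lemma. By uniqueness it is the solution associated with $V$, and the whole sequence converges. The three products converge weakly in $L^2(0,T;L^d)$. For $j<0$, the blocks $\dy_j\cN^{(i)}$ thus converge to $\dy_j\cN$ as distributions, and by \eqref{N1} weakly in $L^2(0,T;L^2)$. Taking $T=2\cdot4^{-j}$ shows that $\dy_j\Psi(V^{(i)})\rightharpoonup\dy_j\Psi(V)$. Since $\cV$ is bounded in $L^2$, this proves the continuity.

\emph{Step 2: rapid decay.} Let $V=\Psi(V)$. For $|\xi|\le1/16$, Duhamel's formula becomes
\[
\hat U(s,\xi)=\int_{|\xi|^{-2}}^s\ee^{(s-r)\cL(\xi)}\hat\cN(r,\xi)\dd r.
\]
The matrix is again uniformly bounded, as $s-r\ge-|\xi|^{-2}$. Let $L\ge1$, $t\ge4^6L$ and $s\in[t/2,t]$. If $4^jt\le L$, then on the support of the $j$-th block we have $|\xi|\le1/16$, and both limits of integration are at least $t/(8L)$. By \eqref{N1} and \eqref{energy}, $e_j(s)\lesssim c_j\cE(t/(8L))$. If $4^jt>L$, then $e_j(s)\le(t/L)n_j(s)$. Using \eqref{energy} twice more,
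\[
\cE(t)\le\frac Ct\int_{t/2}^t\cE(s)\dd s\le C\cE\Bigl(\frac t{8L}\Bigr)\sum_{4^jt\le L}c_j+\frac CL\,\cE\Bigl(\frac t2\Bigr),
\]
with $C$ independent of $L$.

Given $N$, choose $L$ with $2^NC/L\le1/4$. The sum over $j$ tends to zero as $t\to\infty$. So $t^N\cE(t)\le\frac12\sup_{s\le t}s^N\cE(s)$ for all large $t$, and $t^N\cE(t)$ is bounded. By \eqref{endb}, $e_j\lesssim\min\{\cE,2^{j(d-1)}\}$. Hence $U$ decays faster than every power in $\cH^\sigma$ for each $\sigma>-d/2$.

\emph{Step 3: changing the passive stress.} By Step 2, $2^{-jd/2}\norm{U_j(4^{-j})}_2\to0$ as $j\to-\infty$. Then \eqref{endlim} and \eqref{lin} give $2^{-jd/2}\norm{\dy_jU_0^\sharp}_2\to0$. Since $M^\circ\ne0$, \eqref{point} shows that $U_0\in\fB{-d/2}$.

Let $U'$ be the active pair of the solution with the same $V$ and with $\lambda=1-\lambda_*$, and let $M'$ be its matrix. Its active datum is again $U_0$, and its corrected datum is
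\[
U_0^\sharp+\bigl(0,\cT((M-M')\Gamma)\bigr).
\]
By Lemma~\ref{LM}, $(M-M')^\circ=\pm\varepsilon^2M_1+O(\varepsilon^{5/2})\ne0$. So \eqref{block} holds for $U'$, which gives the lower bounds. The upper bounds follow from Theorem~\ref{T2}(i) and $\norm\cdot_2\le\norm\cdot_{\cH^0}$.
\end{proof}

\subsection{Waves focusing on a stationary stress}

\begin{proof}[Proof of Theorem~\ref{T3}\textup{(c)}]
The rate $\phi(t)=\min\{1,t^{-(d/2+1-\sigma_1)/2}\}$ is admissible for the index $d/2+1$. We construct a solution with $U_0^\ell\in\fB{\sigma_1}$ such that
\begin{equation}\label{goal}
\limsup_{t\to\infty}e_j(t)/\phi(t)>0\qquad\text{for some fixed }j\le0.
\end{equation}
This suffices, because $e_j[U_L(t)]$ decays exponentially.

\emph{Step 1: the data.} Fix a symmetric trace-free matrix $A\ne0$ and a radial $p\in\mathcal S_*$ with $\Delta p(0)=d+2$. The field $v:=\Pj(A\nabla p)\in\mathcal S_*$ is odd and divergence-free. Fourier inversion and the moment formula preceding \eqref{point} give
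\[
\nabla v(0)=\frac{\Delta p(0)}{d+2}A=A.
\]
Put $t_m=4^{m^2}$, $v^{(m)}(x)=t_m^{1/2}\phi(t_m)\,v(t_m^{-1/2}x)$, and
\[
V:=\sum_{m\ge1}\ee^{-t_m\cL}(v^{(m)},0)+\sum_{j\le0}2^{j(d/2-\sigma_1)}\bigl((\partial_1v)(2^j\cdot),0\bigr).
\]
The field $v^{(m)}$ has frequencies of size $t_m^{-1/2}$ and norm $\norm{v^{(m)}}_2=t_m^{\sigma_1/2}\norm v_2$. By \eqref{symbol}, the first sum is an odd element of $\Bi{\sigma_1}$. The second is an even element of $\fB{\sigma_1}$. Their blocks are orthogonal, so $V\in\fB{\sigma_1}$. Take
\[
(u_0,z_0)=\varepsilon V,\qquad\tau_0=\cR z_0+\varepsilon K[p].
\]
Since $\sigma_1<s_c$, we have $\cX_0\lesssim\varepsilon$. Condition \eqref{data} holds for the index $d/2+1$ and the rate $\phi$.

Let $u^\sharp$ be the velocity component of $U_L^\sharp$. It has only low frequencies. We claim that
\begin{equation}\label{Am}
A_m:=\nabla u^\sharp(t_m,0)/\phi(t_m)=\varepsilon A+O(\varepsilon^2)+o(1)\qquad(m\to\infty).
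\end{equation}
The semigroup preserves parity, so the even part of $V$ contributes nothing. The $m$-th odd term contributes exactly $\varepsilon A$. By \eqref{symbol}, the other odd terms contribute at most
\[
C\sum_{i\ne m}\ee^{-ct_m/t_i}\phi(t_i)/\phi(t_m),
\]
which tends to zero because $t_{m+1}/t_m\to\infty$. The correction in \eqref{sharp} is present only if $\sigma_1=-d/2$. It then contributes $O(|M|)$, and $|M|\lesssim\varepsilon^2$ by \eqref{endb}. This proves \eqref{Am}.

\emph{Step 2: the local velocity.} Suppose that \eqref{goal} fails. Lemma~\ref{Ltop} then gives $\norm{\nabla(u^\ell-u^\sharp)(t)}_\infty=o(\phi(t))$. By \eqref{lin} and Bernstein's inequality, $\norm{\nabla_{t,x}\nabla u^\sharp(t)}_\infty\lesssim t^{-1/2}\phi(t)$. Hence, uniformly for $t\in I_m:=[t_m,t_m+1]$ and $x\in\R^d$,
\begin{equation}\label{local}
u(t,x)=u^h(t,x)+u^\ell(t,0)+\phi(t_m)A_mx+r(t,x),\qquad|r|+|\nabla r|\le o(\phi(t_m))(1+|x|)^2.
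\end{equation}

\emph{Step 3: testing the stress equation.} For a vector field $f$ put
\[
\cG(\tau,f):=\ip{Q(\tau,\nabla f)}{\nabla v}-\ip\tau{(f\cdot\nabla)\nabla v},
\]
where $\ip\cdot\cdot$ is the $L^2$ pairing. Since $\ip\tau{\nabla v}=-\ip{\Lambda z}v$, the stress equation gives
\[
\cG(\tau,u)=\frac{\dd}{\dd t}\ip{\Lambda z}v+2\ip{D(u)}{\nabla v}.
\]
The two pairings on the right involve finitely many blocks of $U$, so they are $o(\phi(t))$. Thus $\int_{I_m}\cG(\tau,u)\dd t=o(\phi(t_m))$.

Now insert \eqref{local}. The norms $\norm\tau_\infty$ and $\norm{\nabla\tau}_{L^d}$ are bounded, so an integration by parts gives $|\cG(\tau,u^h)|\lesssim\norm{u^h}_2\le e_0=o(\phi)$. The vector $f=u^\ell(t,0)$ is bounded and constant in $x$, so $\cG(\tau,f)=\ip{\Lambda z}{f\cdot\nabla v}=o(\phi)$. Also $\cG(\tau,r)=o(\phi)$, because $v$ is a Schwartz field. We conclude that
\begin{equation}\label{contra}
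\int_{I_m}\cG(\tau(t),A_mx)\dd t\longrightarrow0.
\end{equation}

On the other hand, \eqref{Kdiff} and $\cE(t)\to0$ give $\tau(t)=\varepsilon K[p]+O(\varepsilon^2)+o(1)$ in $L^d$. By \eqref{K2},
\[
\cG(K[p],Ax)=\ip{Ax\cdot\nabla K[p]+Q(K[p],A)}{\nabla v}=-2\norm v_2^2.
\]
With \eqref{Am}, the integral in \eqref{contra} therefore equals $-2\varepsilon^2\norm v_2^2+O(\varepsilon^3)+o(1)$. For small $\varepsilon$ this contradicts \eqref{contra}. Hence \eqref{goal} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\begin{proof}
\emph{Inside the ranges.} Let $-d/2\le\sigma_1<\sigma\le d/2+1$. The rate $\phi=\min\{1,t^{-\alpha}\}$ is admissible, and it is limiting exactly when $\sigma_1=-d/2$. With $x_k=2^{k\sigma_1}\norm{\dy_kU_0}_2$,
\[
\sS_j(U_0)/\phi(4^{-j})=\sum_{k\le j}4^{(k-j)\alpha}x_k.
\]
These sums are bounded if and only if $U_0^\ell\in\Bi{\sigma_1}$. In that case the terms $k<j-N$ contribute $O(4^{-N\alpha})$. So the sums are bounded below for all sufficiently negative $j$ if and only if $x_k$ is bounded below along a sequence with bounded gaps, that is, $U_0^\ell\in\fB{\sigma_1}$. Theorem~\ref{T2} now gives (I)--(III) in the stated ranges.

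\emph{Outside the ranges.} Let $\sigma_1<-d/2$, so that $\alpha>\alpha_*$. For the solution of Theorem~\ref{T3}(a) we have $\norm{U(t)}_{\cH^\sigma}\gtrsim t^{-\alpha_*}$, while $\norm{U_L(t)}_{\cH^\sigma}=O(t^{-\alpha})$ by \eqref{lin}. So (I), (II) and (III) all fail. The same solution has $U_0^\ell\in\Bi{-d/2}$ and $\norm{U-U_L}_{\cH^\sigma}\gtrsim t^{-\alpha_*}$ for $\sigma>-d/2$. So (II) also fails at $\sigma_1=-d/2$.

For $\sigma_1=-d/2$ and $\sigma\le d/2+1$, the rapidly decaying solution of Theorem~\ref{T3}(b) contradicts (III). Finally, for $\sigma_1\ge-d/2$, Theorem~\ref{T3}(c) contradicts (II) when $\sigma\ge d/2+1$, and contradicts (I) and (III) when $\sigma>d/2+1$.
\end{proof}

\appendix
\section{Paradifferential estimates}
We use the blocks $\dy_j=\varphi(2^{-j}D)$ of \cite[Chapter~2]{BCD}, with $\varphi$ radial and supported in $\{3/4\le|\xi|\le8/3\}$. The norm of $\dot B^s_{2,r}$ is the $\ell^r$ norm of $(2^{js}\norm{f_j}_2)_j$, and $\norm f_{\widetilde L^\infty(\Bo s)}=\sum_j2^{js}\sup_t\norm{f_j(t)}_2$.

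Let $m$ be a matrix-valued symbol, smooth away from the origin and homogeneous of degree $\beta$. Put $P_j=2^{-j\beta}\dy_jm(D)$. The first absolute moment of the kernel of $P_j$ is $O(2^{-j})$, so for scalar $a$ (see \cite[Lemma~2.97]{BCD})
\begin{equation}\label{moment}
\norm{[P_j,a]f}_2\lesssim2^{-j}\norm{\nabla a}_\infty\norm f_2.
\end{equation}
The following is a variant of \cite[Lemma~2.100]{BCD}.

\begin{lemma}\label{LA}
For $-d/2<s\le d/2$,
\[
\sum_{j\in\mathbb Z}2^{js}\norm{[P_j,u\cdot\nabla]f}_2+\norm{f\otimes\nabla u}_{\Bo s}\lesssim\norm u_{\Bo{d/2+1}}\norm f_{\Bo s}.
\]
\end{lemma}

\begin{proof}
The second term is bounded by the product law $\Bo{d/2}\cdot\Bo s\subset\Bo s$; see \cite[Section~2.6]{BCD}. For the first, normalize $\norm u_{\Bo{d/2+1}}=1$ and write $u=u'+u''$ with $u'=\sum_{k\le j-5}u_k$. Then $\norm{u''}_\infty\lesssim2^{-j}$ and $\norm{u''}_2\lesssim2^{-j(d/2+1)}$.

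The terms $[P_j,u'\cdot\nabla]f_l$ and $u''\cdot\nabla P_jf_l$ vanish unless $|l-j|\le2$. By \eqref{moment} and H\"older's inequality they are $O(\norm{f_l}_2)$ in $L^2$. It remains to bound $P_j(u''\cdot\nabla f_l)$. If $l\le j+5$, its norm is at most
\[
C\norm{u''}_2\norm{\nabla f_l}_\infty\lesssim2^{(l-j)(d/2+1)}\norm{f_l}_2.
\]
If $l>j+5$, only the blocks $u_k$ with $|k-l|\le2$ contribute, and the $L^1\to L^2$ bound for $P_j$ gives $C2^{(j-l)d/2}\norm{f_l}_2$. Altogether,
\[
\norm{[P_j,u\cdot\nabla]f}_2\lesssim\sum_l\min\bigl\{2^{(l-j)(d/2+1)},2^{(j-l)d/2}\bigr\}\norm{f_l}_2.
\]
Multiply by $2^{js}$ and sum over $j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.
\bibitem{Brandolese} L. Brandolese, Characterization of solutions to dissipative systems with sharp algebraic decay, \emph{SIAM J. Math. Anal.} 48 (2016), 1616--1633.
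\bibitem{BO} L. Brandolese and T. Okabe, Annihilation of slowly-decaying terms of Navier-Stokes flows by external forcing, arXiv:2101.07521.
\bibitem{BPP} L. Brandolese, M. Pageard and C. F. Perusato, Non-algebraic decay for solutions to the Navier-Stokes equations, arXiv:2512.21312.
\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for the compressible Navier-Stokes equations, \emph{Adv. Math.} 456 (2024).
\bibitem{CH} Q. Chen and X. Hao, Global well-posedness in the critical Besov spaces for the incompressible Oldroyd-B model without damping mechanism, \emph{J. Math. Fluid Mech.} 21 (2019); arXiv:1810.06171.
\bibitem{CFLW0} Z. Chen, M. Fei, L. Liu and J. Wu, Sharp decay characterization for the incompressible Oldroyd-B model in critical $L^p$ spaces, arXiv:2605.13598.
\bibitem{CFLW} Z. Chen, M. Fei, L. Liu and J. Wu, Sharp decay characterization for the Oldroyd-B system with only velocity dissipation, arXiv:2610.16228.
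\bibitem{CFZ} M. Cranston, E. Fabes and Z. Zhao, Conditional gauge and potential theory for the Schr\"odinger operator, \emph{Trans. Amer. Math. Soc.} 307 (1988), 171--194.
\bibitem{Danchin} R. Danchin, Global existence in critical spaces for compressible Navier-Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.
\bibitem{GW} Th. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier-Stokes and vorticity equations on $\R^2$, \emph{Arch. Ration. Mech. Anal.} 163 (2002), 209--258.
\bibitem{MS} T. Miyakawa and M. E. Schonbek, On optimal decay rates for weak solutions to the Navier-Stokes equations in $\R^n$, \emph{Math. Bohem.} 126 (2001), 443--455.
\bibitem{Oldroyd} J. G. Oldroyd, Non-Newtonian effects in steady motion of some idealized elastico-viscous liquids, \emph{Proc. Roy. Soc. London Ser. A} 245 (1958), 278--297.
\bibitem{SXZ} L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for partially dissipative hyperbolic systems of balance laws, arXiv:2507.11450.
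\bibitem{Skalak} Z. Skal\'ak, On the characterization of the Navier-Stokes flows with the power-like energy decay, \emph{J. Math. Fluid Mech.} 16 (2014), 431--446.
\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Int. Math. Res. Not.} (2001), 299--328.
\bibitem{Wan} R. Wan, Some new global results to the incompressible Oldroyd-B model, \emph{Z. Angew. Math. Phys.} 70 (2019).
\bibitem{Wiegner} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, \emph{J. London Math. Soc.} (2) 35 (1987), 303--313.
\bibitem{Zhai} X. Zhai, Global solutions to the $n$-dimensional incompressible Oldroyd-B model without damping mechanism, \emph{J. Math. Phys.} 62 (2021); arXiv:1810.08048.
\bibitem{ZhaiD} X. Zhai, Optimal decay for the $n$-dimensional incompressible Oldroyd-B model without damping mechanism, arXiv:1905.02604.
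\bibitem{Zhu} Y. Zhu, Global small solutions of 3D incompressible Oldroyd-B model without damping mechanism, \emph{J. Funct. Anal.} 274 (2018), 2039--2060.
\end{thebibliography}
\end{document}
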